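\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cp}{\mathbb{C}}
\newcommand{\zp}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ap}{\mathbb{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Log}{Log}

\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\newtheorem{exam}{Example}

\title[Osculation on arbitrary surfaces]{Algebraic osculation on arbitrary
surfaces and in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weimann characterized by residues the Cartier divisors that extend from a
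thickening of the boundary of a completion of $\cp^2$ to the whole surface.
We prove an osculation theorem for every effective divisor on every smooth
projective surface over an algebraically closed field of any characteristic.
In characteristic $p$ the residues are computed on a Witt vector lifting of
an affine open subset; the surface itself need not lift. In general they must
be compared with a finitely generated group of periods, and over $\cp$ we
give a topological form of the criterion. For completions of the affine plane
there are no periods and the criterion holds over any field. As an
application, the toric test for the factors of a bivariate polynomial extends
to all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

A factor of a bivariate polynomial can be recognized from finite jets of its
branches at infinity, provided that one knows which collections of jets
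belong to an algebraic curve. Weimann \cite[Theorem 1]{W1} proved the
following. Let $X$ be a smooth projective completion of $\cp^2$ with normal
crossing boundary, and let $D$ be an effective divisor whose support is the
boundary. Then a Cartier divisor on the scheme $D$ extends to $X$ if and only
if it is orthogonal to $H^0(X,\Omega^2_X(D))$ for a residue pairing.

The purpose of this article is to remove the hypotheses on the surface, on
the divisor and on the characteristic. The statement cannot be kept word for
word. In characteristic $p$ it fails on $\pp^2$ for every pairing with values
in the ground field, and over $\cp$ it fails for the double diagonal of
$\pp^1\times\pp^1$ (Examples \ref{ex:wood} and \ref{ex:diag}).

\medskip\noindent
\textbf{Algebraic osculation.} Let $k$ be an algebraically closed field of
characteristic $p\ge0$. Let $W$ be its ring of Witt vectors if $p>0$, let
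$W=k$ if $p=0$, and let $K$ be the fraction field of $W$. Our residues take
values in $K/pW$. The test forms are $2$-forms on a lifting to $W$ of an
affine open subset of $X$, subject to explicit congruences on their Laurent
coefficients at infinity. They form a module $\Omega(D)$, which equals
$H^0(X,\Omega_X^2(D))$ when $p=0$.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $X$ be any smooth projective surface over $k$,
let $D$ be any effective divisor and let $B=D_{\rm red}$. A Cartier divisor
on $D$ that is trivial on $B$ is principal if and only if it is orthogonal to
$\Omega(D)$. A Cartier divisor $\gamma$ on $D$ extends to $X$ if and only if
$\gamma_{|B}$ extends to a divisor $E$ and the linear form
$\langle\gamma-E_{|D},\cdot\rangle$ lies in a finitely generated group of
periods.}
\medskip

In two cases the reference divisor $E$ can be eliminated. For a smooth
completion of $\ap^2$ over an arbitrary field, with no condition on the
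boundary, $\gamma$ extends if and only if $\langle\gamma,\Psi\rangle=0$ for
all $\Psi\in\Omega(D)$ (Theorem \ref{th:plane}). For an arbitrary complex
surface, $\gamma$ extends if and only if it extends to a topological $2$-cycle
whose part away from $B$ integrates every $\Psi\in H^0(X,\Omega^2_X(D))$ to
zero (Theorem \ref{th:complex}). Each of these statements contains Weimann's
criterion.

\medskip\noindent
\textbf{Application to polynomial factorization.} On a toric completion of
$\ap^2$ the conditions of \cite{W1} remain correct in characteristic $p$,
with the same formula and in the same number, once they are read modulo $pW$
on lifted branches (Proposition \ref{pr:toric}). The test for factors with a
given Newton polygon \cite[Theorem 2]{W1} therefore holds in every
characteristic (Theorem \ref{th:facto}).

\medskip\noindent
\textbf{Related results.} The closest earlier result is \cite{W1}, which
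generalizes the Reiss relation \cite{GH} and a theorem of Wood \cite{Wood}.
Khovanskii \cite{Kh} treats the reduced boundary of a toric surface. The
algorithm of \cite{W2} rests on \cite{W1}; its restriction to characteristic
zero is pointed out in \cite{W3}, where it is avoided by another method.
Little \cite{Li} studies Abel and Reiss relations for plane curves in
characteristic $p$.

Several ideas are borrowed. Integrating forms on a lifting and reducing
modulo $p$ is the mechanism behind Katz's description of Dieudonn\'e modules
\cite{Katz}. The reciprocity laws follow Parshin \cite{Pa}, and our
congruences are modelled on Kato's conductor \cite{Kato}. Over finite fields
there is a related duality between Brauer groups and id\`ele classes, due to
Saito \cite{Sa}, which we do not use. Theorem \ref{th:complex} is a relative
form of the Lefschetz $(1,1)$ theorem, in the spirit of the regulators with
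modulus of \cite{BS}. The main work here is Theorem \ref{th:main} in positive
characteristic.

\medskip\noindent
\textbf{Organization.} We construct the pairing in Subsections 2.1 and 2.2,
state the criteria in 2.3 and prove them in 2.4--2.6. The toric formula is in
2.7. Section 3 contains the application.

\section{Algebraic osculation}

\subsection{Notations and motivation}
We keep $k,p,W,K$ as above. If $p>0$, we write $v$ for the valuation of $W$,
$\sigma$ for its Frobenius and $[\lambda]$ for the Teichm\"uller lift of
$\lambda\in k$. If $p=0$, then $[\lambda]=\lambda$, and nothing below has to
be lifted or completed $p$-adically.

Let $X$ be a smooth projective connected surface over $k$, let $D\neq0$ be an
effective divisor and put $B=D_{\rm red}$. A Cartier divisor $\gamma$ on $D$
\emph{extends} if $\gamma=E_{|D}$ for a divisor $E$ on $X$ with no component
in $B$. This happens if and only if $\Oc_D(\gamma)\simeq\mathcal L_{|D}$ for
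some $\mathcal L\in\Pic X$. Indeed, take a rational section $s$ of
$\mathcal L$ invertible at the generic points of $B$. Then
$\gamma-\Div(s)_{|D}$ is principal, its equation lifts to some $g\in k(X)$ by
the Chinese remainder theorem, and $E=\Div(gs)$ works.

We fix a smooth irreducible curve $A$ transversal to $B$, or $A=\emptyset$,
such that:
\begin{itemize}
\item $\partial X:=B+A$ is the support of an ample effective divisor $H$;
\item no nonzero regular $1$-form on $X$ pulls back to zero on all the
components of $\partial X$.
\end{itemize}
A general hypersurface section of high degree will do, because then
$H^0(X,\Omega^1_X(-A))=H^0(A,\Oc_A(-A))=0$. The surface
$U=X\setminus\partial X$ is affine, so $\Oc(U)$ lifts to a smooth $W$-algebra
$R$ \cite{El}. We fix $R$ and put $\Omega=\Omega^2_{R/W}$. The results hold
for all choices of $A$ and $R$.

\subsection{Residues}
A \emph{flag} is a pair $\xi=(Y,P)$, where $Y$ is a component of $\partial X$
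and $P$ is a point of its normalization. A \emph{chart} at $\xi$ consists of
a $k$-isomorphism $\widehat\Oc_{X,Y}\simeq k(Y)[[x]]$, inducing the identity
of $k(Y)$, and a uniformizer $y\in k(Y)$ at $P$. It embeds $k(X)$ in
$k((y))((x))$. Local coordinates on $X$ in which $Y=\{x=0\}$ give a chart.

Let $\Cc$ be the $p$-adic completion of $W((y))$ and $\Fc$ that of
$\Cc((x))$. Since $R$ is smooth, the map $\Oc(U)\to k((y))((x))$ lifts to
$\iota:R\to\Fc$. For $\Psi\in\Omega$ we write
$$
\iota^*\Psi=\sum_{m\in\zp^2}c_m z^m\,\dlog x\wedge\dlog y,\qquad
z^m=x^ay^b\ \text{ for } m=(a,b).
$$
The \emph{residue} $\Res$ of such a series is $c_0$. We call the series
\emph{null} if $c_m\in p\gcd(a,b)W$ for all $m$. Equivalently, it is a
$p$-adic limit of forms $p\,d\eta$ with $\eta$ a $1$-form over $\Fc$.

\begin{lemm}\label{le:local}
\emph{(a)} Modulo null forms, $\iota^*\Psi$ does not depend on $\iota$.

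\emph{(b)} A change of chart lifts to an automorphism of $\Fc$ preserving
$\Cc[[x]]$, $x\Cc[[x]]$, the null forms and $\Res$.

\emph{(c)} Modulo null forms, $\iota^*\Psi$ has a pole of finite order along
$x=0$, bounded independently of the flag.
\end{lemm}

\begin{proof}
(a) Let $\iota_0,\iota_1$ be congruent modulo $p$. By smoothness there is
$h:R\to\Fc[[t]]$ specializing to $\iota_0$ at $t=0$ and to $\iota_1$ at
$t=p$. Write $h^*\Psi=\theta(t)+dt\wedge\sum_i\eta_it^i$. This form is
closed, so
\begin{equation}\label{eq:homotopy}
\iota_1^*\Psi-\iota_0^*\Psi=\sum_{i\ge0}\frac{p^{i+1}}{i+1}\,d\eta_i .
\end{equation}
Every coefficient $p^{i+1}/(i+1)$ lies in $pW$.

(b) The new $x$ is the old one times a unit of $k((y))[[x]]$, and the new $y$
is an element of this ring reducing to a uniformizer at $x=0$. Lift their
coefficients by $[\cdot]$. The resulting substitution is a continuous
automorphism of $(W/p^e)((y))((x))$ for every $e$. It preserves the power
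series in $x$ and the ideal $(x)$, and commutes with $d$. It preserves the
residue by \cite[\S5]{GO}.

(c) Lift the normalization of $Y$ to a smooth projective curve $\mathcal Y$
over $W$. Let $\Cc_Y$ be the completed local ring of $\mathcal Y$ at the
generic point of its special fibre. The series $\sum_{a\in\zp}g_ax^a$ with
$g_a\in\Cc_Y$ and $\liminf_{a\to-\infty}v(g_a)/|a|>0$ form a henselian
discrete valuation ring with residue field $k(Y)((x))$ \cite[\S15.1]{Ke}.
So we can choose a lift $\iota_Y$ with values in this ring. A lift of $y$
embeds $\Cc_Y$ in $\Cc$, so $\iota_Y$ serves for all the flags on $Y$. For
$a\ll0$ the coefficient of $x^a$ in $\iota_Y^*\Psi$ is divisible by $pa$, and
these terms form a null series.
\end{proof}

We call the data used in (c) the \emph{uniform chart} along $Y$.

Let $u\in1+xk((y))[[x]]$. Choose a lift $\wt u\in1+x\Cc[[x]]$ and a form
$\theta$ with a pole of finite order, congruent to $\iota^*\Psi$ modulo null
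forms. We define
$$
(u,\Psi)_\xi=-\Res(\log\wt u\cdot\theta)\ \in K/pW.
$$
Changing $\wt u$ changes $\log\wt u$ by an element of $px\Cc[[x]]$. Since
$\dlog\wt u$ is integral, the coefficient of $z^m$ in $\log\wt u$ lies in
$\gcd(a,b)^{-1}W$, so null forms contribute nothing. With Lemma
\ref{le:local}, this shows that the symbol is independent of all choices. It
is additive in $u$ and $W$-linear in $\Psi$.

We can write $u=\prod_{a\ge1,\,b}(1-\lambda_mz^m)$, with $b$ bounded below
for each $a$. Then, for any $\iota$,
\begin{equation}\label{eq:symbol}
(u,\Psi)_\xi=\sum_m\sum_{j\ge1}[\lambda_m]^j\,\frac{c_{-jm}}{j},
\end{equation}
and only finitely many terms are nonzero in $K/pW$. In particular the symbol
is continuous: for fixed $\Psi$ and large $N$, it vanishes on
$1+xy^Nk[[x,y]]+x^Nk((y))[[x]]$.

\medskip\noindent
\textbf{Definition.} The module $\Omega(D)$ consists of the $\Psi\in\Omega$
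such that, at every flag $(Y,P)$,
\begin{equation}\label{eq:cond}
c_{-jm}\in pjW\quad\text{for all } j\ge1\text{ and all }m=(a,b)
\text{ with }a\ge n,
\end{equation}
where $n\ge0$ is the multiplicity of $Y$ in $D$.
\medskip

For $p=0$ this says that $\Omega(D)=H^0(X,\Omega^2_X(D))$. A polynomial with
coefficients in $K/pW$ that vanishes at every $[\lambda]$ is zero, because
the Vandermonde determinants are units. So for $n\ge1$, formula
\eqref{eq:symbol} shows that \eqref{eq:cond} is equivalent to the vanishing of
$(\cdot,\Psi)_\xi$ on $1+x^nk((y))[[x]]$. For $n=1$ it also means that
$\iota^*\Psi\in\Cc[[x]]\dlog x\wedge\dlog y$ modulo null forms. For $n=0$ it
means that $\iota^*\Psi\in\Cc[[x]]\,dx\wedge\dlog y$ modulo null forms. Thus
\eqref{eq:cond} does not depend on the chart.

\begin{lemm}[Reciprocity]\label{le:rec}
Let $\Psi\in\Omega$.

\emph{(a)} If $u\in k(X)$ restricts to $1$ on $Y$, then
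$\sum_P(u,\Psi)_{(Y,P)}=0$, and almost all the terms vanish.

\emph{(b)} If $P\in\partial X$ and $u\in1+I_{\partial X}\Oc_{X,P}$, then the
sum of $(u,\Psi)_\xi$ over the flags at $P$ is zero.

\emph{(c)} If $P\in A\cap B$, $u\in1+I_B\Oc_{X,P}$ and $\Psi\in\Omega(D)$,
then $(u,\Psi)_\xi=0$ for the flag $\xi$ at $P$ lying on $B$.
\end{lemm}

\begin{proof}
(a) Use the uniform chart and take $\wt u\in1+x\Cc_Y[[x]]$. The coefficient
of $x^0\dlog x$ in $\log\wt u\cdot\theta$ is a $1$-form over $\Cc_Y[1/p]$.
Modulo $p\Omega^1_{\Cc_Y}$ it is a rational form on $\mathcal Y$, and we
apply the residue theorem on $\mathcal Y$.

(b) Suppose first that $\partial X$ is $\{x=0\}$ or $\{xy=0\}$ in local
coordinates at $P$. Take $\iota$ with values in the $p$-adic completion of
$W[[x,y]][1/x]$ or of $W[[x,y]][1/xy]$. In the first case $\lambda_m=0$ for
$b<0$ and $c_m=0$ for $b\le0$, so \eqref{eq:symbol} vanishes. In the second
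case $\lambda_m=0$ unless $a,b\ge1$. Exchanging $x$ and $y$ changes the sign
of every $c_m$, so the two flags cancel. In general, blow up points over $P$
until the boundary has normal crossings. Add the identities obtained at all
the points over $P$, and use (a) on the exceptional curves.

(c) Take coordinates with $B=\{x=0\}$, $A=\{y=0\}$, and $\iota$ as in (b).
Only exponents with $b\ge0$ occur in $u$. For these, $c_{-jm}\in pjW$ by
\eqref{eq:cond} at the flag $(A,P)$.
\end{proof}

For $P\in\partial X$, let $M_P$ be the ring of rational functions regular at
the generic points of the components of $\partial X$ through $P$. Let $\Gc$
be the group of families $u=(u_P)_{P\in\partial X}$ with
$u_P\in1+I_{\partial X}M_P$ and $u_P=1$ for almost all $P$. We put
$$
\langle u,\Psi\rangle=\sum_{\xi=(Y,P)}(u_P,\Psi)_\xi .
$$
Let $D'$ be an effective divisor supported in $\partial X$, with reduction
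$B'$. The $u_P$ are local equations of a Cartier divisor $\Div_{D'}u$ on $D'$
that is trivial on $B'$. By the Chinese remainder theorem, every Cartier
divisor on $D'$ trivial on $B'$ arises in this way. The global units of $B'$
are locally constant. Hence $\Div_{D'}u$ is principal if and only if
\begin{equation}\label{eq:princ}
u_P=g\,e_P\,v_P\qquad(P\in B'),
\end{equation}
where $g\in k(X)$ restricts to $1$ on $B'$, $e_P\in1+I_{B'}\Oc_{X,P}$, and
$v_P\equiv1$ modulo $I_{D'}$ at the generic points of the components of $B'$
through $P$. We may take $v_P=1$ for almost all $P$.

Let $\Psi\in\Omega(D)$. The flags on $A$ contribute nothing to
$\langle u,\Psi\rangle$. By \eqref{eq:princ}, \eqref{eq:cond} and Lemma
\ref{le:rec}, we have $\langle u,\Psi\rangle=0$ whenever $\Div_Du$ is
principal. So for $\delta=\Div_Du$ we may define
$\langle\delta,\Psi\rangle=\langle u,\Psi\rangle$, and this depends only on
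$\Oc_D(\delta)$.

\subsection{Criteria for algebraic osculation}
The group of \emph{periods} is
$$
\Lambda=\big\{\langle E_{|D},\cdot\rangle:\ E\text{ a divisor on $X$ with }
E_{|B}=0\big\}\subset{\rm Hom}_W(\Omega(D),K/pW).
$$

\begin{theo}\label{th:main}
Let $X$ be a smooth projective surface over $k$, let $D$ be an effective
divisor and let $B=D_{\rm red}$.

1. A Cartier divisor $\delta$ on $D$ with $\delta_{|B}=0$ is principal if and
only if $\langle\delta,\Psi\rangle=0$ for all $\Psi\in\Omega(D)$.

2. A Cartier divisor $\gamma$ on $D$ extends to $X$ if and only if
$\gamma_{|B}$ extends to a divisor $E$ on $X$ and, for one (hence every) such
$E$,
$$\langle\gamma-E_{|D},\cdot\rangle\in\Lambda.$$
The group $\Lambda$ is finitely generated. It is finite if $p>0$, and zero if
$\Pic X\to\Pic B$ is injective.
\end{theo}

Suppose now that $X\setminus B=\ap^2$. Then $B$ supports an ample divisor
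\cite{Go} and $X$ has no nonzero regular $1$-form, so we take $A=\emptyset$
and $R=W[t_1,t_2]$. Every $\Psi\in\Omega$ equals $d\psi$ for a polynomial
$1$-form $\psi$ over $K$. For $f\in k(X)^*$ with lift $\wt f\in\Fc$, and for
a Cartier divisor $\gamma$ on $D$ with local equations $f_P$, put
\begin{equation}\label{eq:plane}
[f,\Psi]_\xi=\Res(\dlog\wt f\wedge\iota^*\psi)\in K/pW,\qquad
\langle\gamma,\Psi\rangle=\sum_{\xi=(Y,P)}[f_P,\Psi]_\xi .
\end{equation}
For $k=\cp$ this is the pairing of \cite{W1}.

\begin{theo}\label{th:plane}
Let $X$ be a smooth projective completion of $\ap^2$ over an arbitrary field
$k_0$, with algebraic closure $k$. Let $D$ be an effective divisor with
support $X\setminus\ap^2$. A Cartier divisor $\gamma$ on $D$ extends to $X$
over $k_0$ if and only if $\langle\gamma,\Psi\rangle=0$ for all
$\Psi\in\Omega(D_k)$. The extension is unique up to linear equivalence.
\end{theo}

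Finally let $k=\cp$, with $X$ and $D$ arbitrary. At each point $P$ of the
support of $\gamma$, choose a local equation $f_P\in\cp(X)$ and a
sufficiently small closed ball $\Delta_P$. The $2$-chain
$\wt\gamma=\sum_P\Div(f_P)\cap\Delta_P$ has its boundary in $X\setminus B$.
By a chain we mean an integral current with compact support, such as a
piecewise smooth or semianalytic chain with integer coefficients.

\begin{theo}\label{th:complex}
The divisor $\gamma$ extends to $X$ if and only if there is a $2$-chain $S$
in $X\setminus B$ such that $\partial S=\partial\wt\gamma$ and $\int_S\Psi=0$
for all $\Psi\in H^0(X,\Omega^2_X(D))$.
\end{theo}

\begin{exam}[Periods are needed]\label{ex:diag}
Let $X=\pp^1\times\pp^1$ over $\cp$, with coordinates $s,t$, and let $D=2B$
with $B$ the diagonal. Put $x=s-t$ and $y=t$. Then $\Omega(D)$ is spanned by
$\Psi=dx\wedge dy/x^2$. The divisor $\delta_\lambda$ with equation
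$1+\lambda x/y$ at the origin satisfies
$\langle\delta_\lambda,\Psi\rangle=-\lambda$. The kernel of
$\Pic X\to\Pic B$ is generated by $\{s=0\}-\{t=0\}$, which restricts to
$\delta_1$. So $\delta_\lambda$ extends if and only if $\lambda\in\zp$. As
$\delta_{1/2}$ does not extend while its double does, no additive conditions
with values in $\cp$ can describe the divisors that extend.
\end{exam}

\begin{rema}\label{re:eff}
If $\gamma=E_{|D}$ is effective and $H^1(X,\Oc_X(E-D))=0$, the section
defining $\gamma$ lifts to $X$, so $\gamma$ is cut out by a curve. Thus the
second half of \cite[Theorem 1]{W1} persists in our setting.

Its hypothesis cannot be traded for more additive conditions. Every divisor
that extends is a difference of restrictions of curves, so it would satisfy
all such conditions. But on $\pp^1\times\pp^1$ with
$D=2\{x=0\}+\{y=\infty\}$, the effective divisor $y=x$ extends, since
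$H^1(\Oc_D)=0$, and it is not cut out by any curve of its class
$\{y={\rm const}\}$.
\end{rema}

\subsection{Proof of Theorem \ref{th:main}}
The second assertion follows from the first. Indeed, if
$\langle\gamma-E_{|D},\cdot\rangle=\langle E'_{|D},\cdot\rangle$ with
$E'_{|B}=0$, then $\gamma-(E+E')_{|D}$ is principal, so $\gamma$ extends. The
converse is clear. The group $\Lambda$ is a quotient of the kernel of
$\Pic X\to\Pic B$. The reduced identity component of this kernel is an
abelian variety, so it maps trivially to the affine group
$\ker(\Pic D\to\Pic B)$. The group of components is finitely generated, hence
so is $\Lambda$. If $p>0$, then $\Lambda$ is killed by any power of $p$
exceeding the multiplicities of $D$.

It remains to prove the following: \emph{if $u\in\Gc$ is orthogonal to
$\Omega(D)$, then $\Div_Du$ is principal}. We use Serre duality in the form
given in \cite{Pa}. A finite family $(\alpha_P)$ with $\alpha_P\in M_P$
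defines a class in $H^1(\Oc_{D'})$. Its coboundary in $H^2(X,\Oc_X(-D'))$
pairs with $\omega\in H^0(X,\Omega^2_X(D'))$ as
$\pm\sum_\xi\Res_\xi(\alpha_P\omega)$, summed over the flags on $D'$.

Suppose that $p=0$, and let $\mathcal N=I_B/I_D$. The logarithm identifies
$1+\mathcal N$ with $\mathcal N$, and $H^1(\mathcal N)$ injects into
$H^1(\Oc_D)$. By duality the class of $(\log u_P)$ has zero coboundary. So it
comes from a class in $H^1(\Oc_X)$ that vanishes on $B$. Such a class is
tangent to the abelian variety considered above, and therefore vanishes on
$D$ (this is Ramanujam's argument \cite{Ra}). Hence $\Div_Du$ is principal.

From now on $p>0$.

\begin{lemm}[Frobenius]\label{le:frob}
For each $\Psi\in\Omega$ there is $\Psi'\in\Omega$ such that
$(u,p\Psi')_\xi=\sigma\big((u,\Psi)_\xi\big)$ for all $\xi$ and $u$.
\end{lemm}

\begin{proof}
The weak completion $R^\dagger$ has a $\sigma$-linear lift $\varphi$ of
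Frobenius \cite{MW}. The form $\varphi^*\Psi$ is divisible by $p^2$; put
$\Psi^\dagger=\varphi^*\Psi/p^2$. Let $\varphi_0$ be the $\sigma$-linear
endomorphism of $\Fc$ with $z^m\mapsto z^{pm}$. Apply \eqref{eq:homotopy} to
$\iota_0=\varphi_0\iota$ and $\iota_1=\iota\varphi$. We claim that its right
side is $p$ times a null form.

We may assume that $\Psi=g\,df_1\wedge df_2$. Write
$h(f_i)=\iota_0(f_i)+e_it+\cdots$. The differentials of the elements of
$\iota_0(R)$ are divisible by $p$, so
$$
\eta_0\equiv0,\qquad\eta_1\equiv\iota_0(g)(e_1de_2-e_2de_1)\pmod p .
$$
For $i\ge1$ we have $p^{i+1}/(i+1)\in p^2W$, except when $p=2$ and $i=1$. In
that case $\eta_1\equiv d(\iota_0(g)e_1e_2)$ modulo $2$, so $d\eta_1$ is
twice an exact form. This proves the claim. Hence, modulo null forms,
$$
\iota^*(p\Psi^\dagger)\equiv\sum_mp\,\sigma(c_m)z^{pm}\,\dlog x\wedge\dlog y .
$$
By \eqref{eq:symbol}, the required identity holds for $\Psi^\dagger$ and
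$u=1-\lambda z^m$ with $m\notin p\zp^2$. The other factors $1-\lambda z^m$
are $p$-power powers of these, so it holds for all $u$.

Finally, write $\Psi^\dagger=\sum_rp^r\Psi_r$ with $\Psi_r\in\Omega$ of
degree $O(r+1)$ in fixed generators. In the uniform charts, the coefficient
of $x^a$, $a<0$, in the tail $\sum_{r\ge N}$ has valuation at least
$\max(N,\varepsilon|a|-c)$, with $\varepsilon>0$ and $c$ independent of $N$.
For large $N$ this is at least $1+v(a)$ for all $a<0$, so the tail pairs
trivially. Take $\Psi'=\sum_{r<N}p^r\Psi_r$.
\end{proof}

In Steps 1--3 we find finitely many forms, with no bound on their poles, that
detect principality on $D$. In Steps 4 and 5 we bring them into $\Omega(D)$.

\medskip\noindent
\emph{Step 1. The symbol is linear at high order.} We show that there is
$j_0$ with the following property. For $j\ge j_0$, every
$\omega\in H^0(X,\Omega^2_X((j+1)H))$ has a lift $\Psi\in\Omega$ such that
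\begin{equation}\label{eq:linear}
(1+\alpha,\Psi)_\xi=-\Res_\xi(\alpha\omega)\in k=W/pW
\end{equation}
for all flags $\xi=(Y,P)$ and all $\alpha\in x^{jh}k((y))[[x]]$. Here $h$ is
the multiplicity of $Y$ in $H$.

The algebra $\bigoplus_{e\ge0}H^0(\Oc_X(eH))$ is finitely generated, and so
is the module $\bigoplus_{e\ge0}H^0(\Omega^2_X(eH))$ over it. Lift finite
sets of homogeneous generators to $R$ and $\Omega$. In the uniform chart
along $Y$, put
$$w\Big(\sum g_ax^a\Big)=\min_a\big(a+c\,v(g_a)\big),$$
and define $w$ on forms through their coefficient on $\dlog x\wedge\dlog y$.
Take $c$ large. Then, for every $Y$, a lifted generator of degree $e$ has
$w\ge-eh$ if it is a function and $w>-eh$ if it is a form. This is because
its other terms are divisible by $p$ and their valuations grow linearly.
Since $w$ is superadditive on products, $\omega$ has a lift with
$w(\Psi)>-(j+1)h$.

Let $j>c$ and $\ell\ge2$, and lift $\alpha$ to $\wt\alpha\in x^{jh}\Cc[[x]]$.
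The residue of $\wt\alpha^\ell\Psi$ involves only the coefficients of $x^a$
in $\Psi$ with $a\le-\ell jh$. Their valuations exceed
$$((\ell-1)j-1)h/c\ \ge\ \ell-1\ \ge\ v(\ell).$$
So only the linear term of $\log(1+\wt\alpha)$ contributes modulo $p$, which
proves \eqref{eq:linear}. We enlarge $j_0$ so that
$H^1(\Oc_X(-jH))=H^1(\Omega^1_X(-jH))=0$ for $j\ge j_0$.

\medskip\noindent
\emph{Step 2. Detection of a $p$-power multiple.} Fix a power $q$ of $p$ with
$q\,\partial X\ge j_0H$, and let $j_1\ge j_0$. Let $\Sigma$ consist of the
lifts given by Step 1 of bases of $H^0(\Omega^2_X((j+1)H))$, for
$j_0\le j<j_1$. We show that \emph{if $u\in\Gc$ is orthogonal to $\Sigma$,
then $\Div_{j_1H}u^q$ is principal.}

We have $\Div_{j_0H}u^q=0$. Suppose that $\Div_{jH}u^q$ is principal, with
$j_0\le j<j_1$. By \eqref{eq:princ}, $u_P^q=g\,e_P(1+\alpha_P)$ with
$\alpha_P\in I_{jH}M_P$. By Lemma \ref{le:rec}, the family $1+\alpha$ is
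orthogonal to $\Sigma$. By \eqref{eq:linear} and duality, the class of
$\alpha$ in $H^1(\Oc_H(-jH))$ has zero image in $H^2(\Oc_X(-(j+1)H))$. As
$H^1(\Oc_X(-jH))=0$, this class is zero. Since
$I_{jH}^2\subset I_{(j+1)H}$, it follows that $\Div_{(j+1)H}(1+\alpha)$ is
principal, and so is $\Div_{(j+1)H}u^q$.

\medskip\noindent
\emph{Step 3. Extraction of $p$-th roots.} Let $j\ge j_0$. We show that
\emph{if $\Div_{(pj+1)H}u^p$ is principal, then so is $\Div_{jH}u$.}

Write $u_P^p=g\,e_Pv_P$ as in \eqref{eq:princ}. Then
$\dlog g\equiv-\dlog e_P$ modulo $I_{pjH}$ at the generic points. So
$\dlog g$ defines a regular section of $\Omega^1_X\otimes\Oc_{pjH}$, which
extends to a regular $1$-form on $X$. This form pulls back to zero on the
components of $\partial X$, where $g=1$. It is therefore zero, by the choice
of $A$.

Along a component $Y$, write $g=\sum g_ax^a$ in $k(Y)[[x]]$. We have just
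shown that $ag_a=0$ and $dg_a=0$ for $a<pjh$. So $g$ is a $p$-th power modulo
$x^{pjh}$. By the Chinese remainder theorem there is $g_1\in k(X)$ with
$g\equiv g_1^p$ modulo $I_{pjH}$ at all the generic points. Then
$(u_P/g_1)^p$ is a unit of $\Oc_{pjH,P}$. The Frobenius map
$\Oc_{jH,P}\to\Oc_{pjH,P}$ is faithfully flat because $X$ is smooth, so
$u_P/g_1$ is a unit of $\Oc_{jH,P}$. This proves the assertion.

Choose $j\ge j_0$ with $jH\ge D$. Take $j_1$ large enough to apply Step 3
$\log_pq$ times and arrive at $jH$. We obtain
$\Sigma=\{\Psi_1,\dots,\Psi_r\}\subset\Omega$ such that
\begin{equation}\label{eq:sigma}
\chi(u):=\big(\langle u,\Psi_i\rangle\big)_{i\le r}=0\quad\Longrightarrow
\quad\Div_Du\text{ is principal.}
\end{equation}

\medskip\noindent
\emph{Step 4. Lowering the poles.} Fix a chart at every flag. At the points
of $A\cap B$, use the charts given by local equations of $A$ and $B$.
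Consider the pairs $(\xi,m)$, with $m=(a,b)$, of two types:
\begin{itemize}
\item[(i)] $\xi=(Y,P)$ is any flag and $a\ge\max(n,1)$, where $n$ is the
multiplicity of $Y$ in $D$;
\item[(ii)] $\xi$ lies on $B$ at a point of $A\cap B$, and $m=(1,0)$.
\end{itemize}
Let $\Pc\subset\Omega$ be the module of forms $\Psi$ such that
$(1-\lambda z^m,\Psi)_\xi=0$ for all these pairs and all $\lambda\in k$. We
show that \emph{if $u$ is orthogonal to $\Pc$, then $\Div_Du$ is principal.}

By Lemma \ref{le:local}(c), all the symbols $(\cdot,\Psi_i)_\xi$ are killed
by some $p^N$. So they take values in $p^{1-N}W/pW\simeq W_N(k)$. By
\eqref{eq:symbol} and the Vandermonde argument, each pair $(\xi,m)$ gives a
morphism
$$
\ap^1\to W_N^r,\qquad\lambda\mapsto\big((1-\lambda z^m,\Psi_i)_\xi\big)_{i\le r},
$$
which sends $0$ to $0$. The subgroup $Z$ generated by the images of these
morphisms is Zariski closed \cite[Proposition 2.2]{Bo}.

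Every element of $Z$ equals $\chi(u')$ for some $u'\in\Gc$ with
$\Div_Du'=0$. It suffices to check this on a generator attached to a flag
$\xi$ at $P$. By the Chinese remainder theorem and weak approximation on the
components, we can choose $u'_P$ close to $1-\lambda z^m$ at $\xi$ and close
to $1$ at the other flags at $P$. We can also ask that $u'_P$ be congruent,
modulo $I_D$ along $B$, to $1$ in case (i) and to $1-\lambda x$ in case (ii).
Continuity of the symbols gives the claim. By \eqref{eq:sigma}, it now
suffices to show that $\chi(u)\in Z$.

Suppose not. The commutative unipotent group $W_N^r/Z$ embeds in a product of
Witt groups, and homomorphisms between Witt groups are generated by the
scalars, Frobenius and Verschiebung \cite[V, \S1]{DG}. On $k$-points the last
two are $\sigma$ and $p\sigma^{-1}$. After composing with a power of
$\sigma$, we find a finite sum
$$
L(w_1,\dots,w_r)=\sum_{i}\sum_{s\ge0}a_{is}\,\sigma^s(w_i),\qquad a_{is}\in W,
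$$
that vanishes on $Z$ but not at $\chi(u)$. By Lemma \ref{le:frob} there is
$\Psi\in\Omega$ with
$(\cdot,\Psi)_\xi=L\big((\cdot,\Psi_1)_\xi,\dots,(\cdot,\Psi_r)_\xi\big)$ at
every flag. Then $\Psi\in\Pc$ and $\langle u,\Psi\rangle\ne0$, a
contradiction.

\medskip\noindent
\emph{Step 5. Removing the pole along $A$.} If $A=\emptyset$, then
$\Pc=\Omega(D)$ and we are done. Otherwise it suffices to show that \emph{for
each $\Psi\in\Pc$ there are $s\ge0$ and $\Psi'\in\Omega(D)$ with
$\langle\cdot,\Psi'\rangle=\sigma^s\langle\cdot,\Psi\rangle$.}

The forms of $\Pc$ satisfy \eqref{eq:cond} along $B$, and satisfy it with
$n=1$ along $A$. In the uniform chart along $A$, let
$\rho(\Psi)\in\Omega^1_{\Cc_A}$ be the coefficient of $x^0\dlog x$ in
$\iota_A^*\Psi$. Its Laurent coefficients $c_{(0,b)}$ define
$$
\bar\rho(\Psi)\in\Pi:=\prod_{P\in A}\prod_{b\in\zp}W/pbW .
$$
A form of $\Pc$ lies in $\Omega(D)$ if and only if $\bar\rho$ vanishes on it.

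Call a $1$-form $\sum c_by^b\dlog y$ null if $c_b\in pbW$ for all $b$, that
is, if it is a $p$-adic limit of forms $p\,dg$. At every $P\in A$, the form
$\rho(\Psi)$ is the sum of a null form and an element of $W[[y]]dy$, or of
$W[[y]]\dlog y$ if $P\in B$. In a chart given by local coordinates, this
follows from the proof of Lemma \ref{le:rec}(b) if $P\notin B$, and from the
pairs (ii) if $P\in B$. It carries over to the uniform chart. Indeed,
$\iota^*\Psi$ lies in $\Cc[[x]]\dlog x\wedge\dlog y$ modulo null forms, and
the Poincar\'e residue of such a form commutes with the substitutions of
Lemma \ref{le:local}(b).

Let $\mathcal A$ be the lift of $A$ used in the uniform chart, and let
$\wt P=\{y=0\}$ be the section lifting a point $P$. Choose $P_0\in A$ and
$\nu\ge0$ with $H^1(A,\Oc_A(\nu P_0))=0$, and put
$$\mathfrak b=(\nu+1)\wt P_0+\sum_{P\in A\cap B}\wt P.$$
Modulo $p^e$, the form $\rho(\Psi)$ is rational. Its polar part at $P$ is
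$p\,dg_P$ for some $g_P$, plus a simple pole if $P\in B$. By the choice of
$\nu$, there is a rational function $g$ on $\mathcal A\otimes W/p^e$ with the
polar parts $g_P$, up to a pole of order $\nu$ at $\wt P_0$. Then
$\rho(\Psi)-p\,dg$ is a section of $\Omega^1(\mathfrak b)$ modulo $p^e$. It
lifts to $\mathcal A$, because $H^1(\Omega^1(\mathfrak b))=0$. Thus
$\bar\rho(\Pc)\subset T+p^e\Pi$ for all $e$, where $T\subset\Pi$ is the image
of the finitely generated module $H^0(\mathcal A,\Omega^1(\mathfrak b))$.

The module $\Pi$ is $p$-adically separated and $W$ is complete. By
Chevalley's lemma, $\Pi$ induces the $p$-adic topology on each of its
finitely generated submodules, and these submodules are closed. So
$T'=\bar\rho(\Pc)$ is contained in $T$ and is finitely generated.

Let $p^{N'}$ exceed the multiplicities of $D$. It kills the symbols of all
the forms of $\Pc$. Choose $s$ with $T'\cap p^s\Pi\subset p^{N'}T'$. By Lemma
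\ref{le:frob} there is $\Phi\in p^s\Omega$ whose symbols are those of $\Psi$
composed with $\sigma^s$. Then $\Phi\in\Pc$ and
$\bar\rho(\Phi)\in T'\cap p^s\Pi$. So $\bar\rho(\Phi)=p^{N'}\bar\rho(\Phi')$
for some $\Phi'\in\Pc$, and $\Psi'=\Phi-p^{N'}\Phi'$ has the required
properties. This completes the proof of Theorem \ref{th:main}. \qed

\subsection{Proof of Theorem \ref{th:plane}}
Suppose first that $k_0=k$. We check that $[f,\Psi]_\xi$ is well defined.
Exact forms have zero residue, so the choice of $\psi$ does not matter.
Changing $\wt f$ adds $d(pg)$ to $\dlog\wt f$, with $g\in\Fc$, and
$\Res(d(pg)\wedge\iota^*\psi)=-\Res(pg\,\iota^*\Psi)\in pW$. With the
notation of \eqref{eq:homotopy}, $\iota_1^*\psi-\iota_0^*\psi$ is the sum of
an exact form and of $\sum_ip^{i+1}\eta_i/(i+1)$, which is divisible by $p$.
So $\iota$ does not matter. The chart does not matter, by Lemma
\ref{le:local}(b). Taking $\iota$ with values in $\Cc((x))$ and integrating
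by parts, we get $[u,\Psi]_\xi=(u,\Psi)_\xi$ when $u$ restricts to $1$ on $Y$.

The proof of Lemma \ref{le:rec}(a) applies to $\dlog\wt f\wedge\iota^*\psi$
for every $f\in k(X)^*$. Part (b) holds for every $f$ that is invertible near
$P$ outside $B$. Indeed, at a normal crossing point such an $f$ lifts to a
unit of $W[[x,y]][1/x]$ or $W[[x,y]][1/xy]$. So the residue vanishes or the
two residues cancel, and the general case follows by blowing up as before.

Consequently $\langle\gamma,\Psi\rangle$ is well defined for
$\Psi\in\Omega(D)$, and it extends the pairing of Subsection 2.2. If $E$ is a
divisor on $X$, then $E=\Div(g)$ on $\ap^2$ for some $g\in k(X)^*$. Its local
equations differ from $g$ by functions invertible outside $B$. The two
reciprocity laws give $\langle E_{|D},\Psi\rangle=0$, which proves necessity.

For sufficiency, choose $\pi:X'\to X$ such that both $\pi$ and $X'\to\pp^2$
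are compositions of blow-ups at boundary points. Replacing $\gamma$ by a
linearly equivalent divisor, we may assume that its support avoids the images
of the exceptional curves. Put $D'=\pi^*D$. Then $\Omega(D')\subset\Omega(D)$,
so $\pi^*\gamma$ is orthogonal to $\Omega(D')$.

The boundary $B'$ of $X'$ is a normal crossing tree of smooth rational
curves, so a line bundle on $B'$ is determined by its degrees. The components
of $B'$ form a basis of the unimodular lattice $\Pic X'$. Hence
$\Pic X'\to\Pic B'$ is bijective, and there is $E$ with
$E_{|B'}=(\pi^*\gamma)_{|B'}$. By Theorem \ref{th:main},
$\pi^*\gamma-E_{|D'}$ is principal. The bundle $\Oc_{X'}(E)$ has degree zero
on the exceptional curves, so it equals $\pi^*\mathcal L$ for some
$\mathcal L\in\Pic X$. Since $\pi_*\Oc_{D'}=\Oc_D$, we get
$\mathcal L_{|D}\simeq\Oc_D(\gamma)$. The class $\mathcal L$ is unique,
because the components of $B$ generate $\Pic X$ and the intersection form is
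nondegenerate.

For general $k_0$, the class $\mathcal L\in\Pic X_k$ is fixed by
${\rm Aut}(k/k_0)$, by uniqueness. The Picard scheme of $X$ is \'etale since
$H^1(\Oc_X)=0$, and $X$ has a rational point. So $\mathcal L$ comes from
$\Pic X$. We conclude by the injectivity of $\Pic D\to\Pic D_k$. \qed

\subsection{Proof of Theorem \ref{th:complex}}
Holomorphic $2$-forms vanish on complex curves, so the condition does not
change when the balls shrink. We may also add points $P$ with $f_P=1$.

Suppose that $\gamma=E_{|D}$. Include the points of $|E|\cap B$ among the
$P$, and choose local equations $g_P$ of $E$ such that $u_P=f_P/g_P$ is
congruent to $1$ modulo $I_D$ along $B\setminus\{P\}$. On the sphere
$\partial\Delta_P$, the preimage under $u_P$ of a generic ray from $0$ to
$\infty$ is a $2$-chain $S_P$ disjoint from $B$. Orient it so that
$\partial S_P=\partial(\Div(u_P)\cap\Delta_P)$. Let $\Log$ be the logarithm
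cut along this ray, with $\Log1=0$. For $\Psi\in H^0(\Omega^2_X(D))$, the
form $\Log(u_P)\Psi$ is holomorphic near the sphere outside the cut, even
along $B$. It jumps by $2\pi i\Psi$ across $S_P$. Stokes' theorem on the
sphere gives $\int_{S_P}\Psi=0$. So
$S=\sum_PS_P-(E\setminus\bigcup_P\Delta_P)$ has the required properties.

Conversely, given $S$, let $\Theta$ be the current of integration on the
cycle $\wt\gamma-S$. Near $B$ it is the current of an analytic divisor
restricting to $\gamma$. Its $(0,2)$-part has compact support in
$X\setminus B$, so we can view it as a current with values in $\Oc_X(-D)$. It
is orthogonal to $H^0(\Omega^2_X(D))$. By Serre duality,
$\Theta^{0,2}=\bar\partial\alpha$ for a $(0,1)$-current $\alpha$ with values
in $\Oc_X(-D)$. We also write $\alpha$ for its image as a scalar current.

Take a fine cover $(V_j)$ with contractible intersections. On $V_j$, choose a
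locally integral current $R_j$ with $dR_j=\Theta$ and a distribution
$\beta_j$ with $\bar\partial\beta_j=\alpha-R_j^{0,1}$. When $V_j$ meets $B$,
we make these choices as follows. Take an equation $f_j$ of the analytic
divisor, and write $\alpha=\bar\partial a_j$ with $a_j$ a distribution with
values in $\Oc_X(-D)$. Then put
$$
R_j=\frac1{2\pi i}\Big(\frac{df_j}{f_j}-d\Log f_j\Big),\qquad
\beta_j=a_j+\frac{\Log f_j}{2\pi i}.
$$
Here $R_j$ is integration over the cut of $\Log f_j$, and $dR_j=\Theta$ by
the Poincar\'e--Lelong formula.

On $V_j\cap V_l$, the closed integral current $R_j-R_l$ is the differential
of an integer-valued function $n_{jl}$. So $h_{jl}=\beta_j-\beta_l+n_{jl}$ is
holomorphic, and the functions $\exp(2\pi ih_{jl})$ form a cocycle. If both
open sets meet $B$, then $a_j-a_l$ is a holomorphic section of $\Oc_X(-D)$
and
$$\exp(2\pi ih_{jl})=(f_j/f_l)\exp(2\pi i(a_j-a_l)).$$
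The cocycle thus defines a line bundle on $X$ restricting to
$\Oc_D(\gamma)$, and we conclude by GAGA. \qed

\subsection{An explicit formula in the toric case}
Let $X$ be a smooth toric completion of $\ap^2$. Let
$\eta_0,\dots,\eta_{r+1}$ now denote the primitive vectors of its fan, with
$\eta_0=(0,1)$, $\eta_{r+1}=(1,0)$ and $\det(\eta_i,\eta_{i+1})=1$. The
boundary is $D_1+\dots+D_r$. There are toric coordinates $x_i,y_i$ with
$D_i=\{x_i=0\}$ and
$t^m=x_i^{\langle m,\eta_i\rangle}y_i^{\langle m,\eta_{i+1}\rangle}$. For
$D=\sum n_iD_i$ with all $n_i\ge1$, put
$$
\Psi_m=t^m\dlog t_1\wedge\dlog t_2,\qquad
I(D)=\{m\in\zp_{>0}^2:\ -\langle m,\eta_i\rangle<n_i\text{ for }1\le i\le r\}.
$$

\begin{prop}\label{pr:toric}
A Cartier divisor $\gamma$ on $D$ extends to $X$ if and only if
$\langle\gamma,\Psi_m\rangle=0$ for all $m\in I(D)$. A branch
$y_i=\phi(x_i)$ of $\gamma$ on $D_i$, with $\phi(0)\neq0$, contributes to
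$\langle\gamma,\Psi_m\rangle$ the class modulo $pW$ of
\begin{equation}\label{eq:toric}
\text{the coefficient of }\ x_i^{-\alpha}\ \text{ in }\ \wt\phi^{\,\beta}/\beta,
\qquad\alpha=\langle m,\eta_i\rangle,\quad\beta=\langle m,\eta_{i+1}\rangle .
\end{equation}
Here $\wt\phi\in W[[x_i]]$ is any lift of $\phi$, and $\wt\phi^{\,0}/0$
stands for $\log(\wt\phi/\wt\phi(0))$.
\end{prop}

\begin{proof}
The toric charts lift to $W$, so $\Psi_m\in\Omega(D)$ for $m\in I(D)$. This
gives necessity. For sufficiency, we may subtract from $\gamma$ the
restriction of a divisor on $X$ and assume that $\gamma=\Div_Du$, since
$\Pic X\to\Pic B$ is bijective as above. Let
$\Psi=\sum c_m\Psi_m\in\Omega(D)$. At the flags at the torus fixed points,
\eqref{eq:cond} gives $c_{jm}\in pjW$ for all $j\ge1$ and all
$m\in\zp_{>0}^2\setminus I(D)$. This suffices if $p=0$.

Let $p>0$ and $m\notin I(D)$. Let $s\ge1$ be maximal such that $m/p^{s-1}$ is
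a lattice point outside $I(D)$. Then $c_m\in p^sW$. If $m/p^s\notin\zp^2$,
then $c_m\Psi_m$ is $p$ times an exact form over $R$ and pairs trivially.
Otherwise $m/p^s\in I(D)$. The proof of Lemma \ref{le:frob}, with
$\varphi(t_i)=t_i^p$, then gives
$\langle u,p^s\Psi_m\rangle=\sigma^s\langle u,\Psi_{m/p^s}\rangle=0$. So
$\langle u,\Psi\rangle=0$.

In the chart $(x_i,\,y_i-\wt\phi)$, the symbol \eqref{eq:plane} is minus the
residue of $\psi$ restricted to $y_i=\wt\phi(x_i)$. Up to an exact form,
$\psi$ is $-x_i^\alpha y_i^\beta\dlog x_i/\beta$ if $\beta\ne0$, and
$x_i^\alpha\dlog y_i/\alpha$ if $\beta=0$. Both cases give \eqref{eq:toric}.
\end{proof}

\begin{exam}[Wood's theorem in characteristic $p$]\label{ex:wood}
Let $X=\pp^2$ and $D=(e+1)L$, with $L=\{x=0\}$. Consider $d$ branches
$y=\phi_l(x)$ through distinct points of $L$, with $\phi_l(0)\neq0$. By
Proposition \ref{pr:toric} and Remark \ref{re:eff}, a curve of degree $d$
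osculates them to order $e$ if and only if
$$
\text{the coefficient of $x^a$ in }\ \sum_l\wt\phi_l^{\,b}\ \text{ lies in }pbW
\quad\text{for all }1\le b<a\le e .
$$
Let $p>0$, $e=2p$, and let $\gamma$ be the branch $y=1+x^2$. For
$(a,b)=(2p,p)$ the pairing equals $1/p$, which has order $p^2$ in $K/pW$. So
$p\gamma$ does not extend, although it is killed by every additive map to $k$.
\end{exam}

\section{Application to polynomial factorization}

\subsection{Preliminaries and notations}
Let $f\in k[t_1,t_2]$ be nonconstant with $f(0,0)\ne0$, and let $N_f$ be its
Newton polygon. Take a smooth toric completion $X$ of $\ap^2$ whose fan
refines the normal fan of $N_f$, and let $C\subset X$ be the curve of $f$. We
consider decompositions $N_f=Q+Q'$ into lattice polygons, possibly
degenerate, contained in the positive quadrant. Put
$$
G_Q=\sum_{i=1}^re_iD_i,\quad e_i=-\min_{m\in Q}\langle m,\eta_i\rangle,\qquad
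D=G_{N_f}+\partial X .
$$
The sections of $\Oc_X(G_Q)$ are the polynomials supported in $Q$.

\begin{lemm}\label{le:vanish}
For every such summand $Q$, including $N_f$ itself,
$H^1(X,\Oc_X(-G_Q-\partial X))=0$.
\end{lemm}

\begin{proof}
Fix $m\in\zp^2$ and put $\mu(\eta)=\min_{m'\in m+Q}\langle m',\eta\rangle$.
Let $J$ consist of the boundary rays with $\mu>0$, together with those of
$\eta_0,\eta_{r+1}$ with $\mu\ge0$. By the usual description of toric
cohomology \cite[Theorem 9.1.3]{CLS}, the weight $m$ part of $H^1$ vanishes
if the rays outside $J$ are consecutive. It is equivalent to ask that the
rays of $J$ be consecutive. If the open convex cone $\{\mu>0\}$ is nonempty,
its closure is $\{\mu\ge0\}$. Then $J$ contains all the rays of the cone and
is contained in its closure, so its rays are consecutive. If the cone is
empty, then $J\subset\{\eta_0,\eta_{r+1}\}$, and these two rays are adjacent.
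\end{proof}

\subsection{Detecting the absolute factors}

\begin{theo}\label{th:facto}
In any characteristic, $f$ has a factor with Newton polygon $Q$ if and only
if there is a Cartier divisor $0\le\gamma\le C_{|D}$ on $D$ such that
$$
\deg(\gamma_{|D_i})=G_Q\cdot D_i\quad(1\le i\le r),\qquad
\langle\gamma,\Psi_m\rangle=0\quad(m\in I(D)).
$$
Such a $\gamma$ is the restriction of the curve of the factor, which it
determines up to a scalar.
\end{theo}

\begin{proof}
The curve of a factor with polygon $Q$ is linearly equivalent to $G_Q$, so
the conditions are necessary. Conversely, by Proposition \ref{pr:toric}, both
$\gamma$ and $\gamma'=C_{|D}-\gamma$ extend. Their degrees show that the
extensions have the classes $G_Q$ and $G_{Q'}$. We have
$G_Q-D=-G_{Q'}-\partial X$, and likewise for $Q'$. By Lemma \ref{le:vanish},
the sections defining $\gamma$ and $\gamma'$ lift uniquely to polynomials $g$
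and $g'$ supported in $Q$ and $Q'$.

The sections $gg'$ and $f$ have the same divisor on $D$. Lemma
\ref{le:vanish} for $N_f$ gives $H^0(\Oc_D)=k$, so after scaling they agree
on $D$. Their difference is a section of $\Oc_X(-\partial X)$, hence
$f=gg'$. Finally $N_g+N_{g'}=Q+Q'$ with $N_g\subset Q$ and $N_{g'}\subset Q'$,
which forces $N_g=Q$.
\end{proof}

When the exterior facet polynomials of $f$ are squarefree, the conditions are
vanishing sums of the explicit numbers \eqref{eq:toric}, exactly as in
characteristic zero.

\subsection{Conclusion}
On every smooth projective surface and in every characteristic, residues and
periods decide whether an extension across the reduced curve can be corrected
to an extension across the thickened one. Three limitations remain.
Effectivity of the extension is not an additive condition (Remark
\ref{re:eff}), so it needs a separate argument such as Lemma
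\ref{le:vanish}. In positive characteristic the finite group $\Lambda$ is
defined through divisors on $X$, and we have no analogue of the topological
criterion of Theorem \ref{th:complex}. Lastly, Theorem \ref{th:facto} is a
criterion, and we make no claim about the complexity of the resulting
algorithm.

\begin{thebibliography}{99}
\bibitem{BS} F. Binda, S. Saito, \emph{Relative cycles with moduli and
regulator maps}, J. Inst. Math. Jussieu 18 (2019); arXiv:1412.0385.
\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{CLS} D. Cox, J. Little, H. Schenck, \emph{Toric varieties}, AMS, 2011.
\bibitem{DG} M. Demazure, P. Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.
\bibitem{El} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un
anneau hens\'elien}, Ann. Sci. \'Ec. Norm. Sup. 6 (1973).
\bibitem{Go} J. Goodman, \emph{Affine open subsets of algebraic varieties and
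ample divisors}, Ann. of Math. 89 (1969).
\bibitem{GO} S. Gorchinskiy, D. Osipov, \emph{Continuous homomorphisms between
algebras of iterated Laurent series over a ring}, Proc. Steklov Inst. Math.
294 (2016), 47--66.
\bibitem{GH} P. Griffiths, J. Harris, \emph{Principles of algebraic geometry},
Wiley, 1978.
\bibitem{Kato} K. Kato, \emph{Swan conductors for characters of degree one in
the imperfect residue field case}, Contemp. Math. 83 (1989).
\bibitem{Katz} N. Katz, \emph{Crystalline cohomology, Dieudonn\'e modules, and
Jacobi sums}, in Automorphic forms, representation theory and arithmetic,
Tata Institute, 1981.
\bibitem{Ke} K. Kedlaya, \emph{$p$-adic differential equations}, Cambridge
Univ. Press, 2010.
\bibitem{Kh} A. Khovanskii, \emph{Newton polygons, curves on torus surfaces,
and the converse Weil theorem}, Russian Math. Surveys 52 (1997).
\bibitem{Li} J. Little, \emph{Formal Abel relations for curves in
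characteristic $p$}, arXiv:2607.09471.
\bibitem{MW} P. Monsky, G. Washnitzer, \emph{Formal cohomology I}, Ann. of
Math. 88 (1968).
\bibitem{Pa} A. Parshin, \emph{On the arithmetic of two-dimensional schemes I.
Distributions and residues}, Math. USSR Izv. 10 (1976).
\bibitem{Ra} C. P. Ramanujam, \emph{Remarks on the Kodaira vanishing theorem},
J. Indian Math. Soc. 36 (1972).
\bibitem{Sa} S. Saito, \emph{Arithmetic theory of arithmetic surfaces}, Ann.
of Math. 129 (1989).
\bibitem{W1} M. Weimann, \emph{Algebraic osculation and factorization of
sparse polynomials}, arXiv:0904.0178.
\bibitem{W2} M. Weimann, \emph{A lifting and recombination algorithm for
rational factorization of sparse polynomials}, arXiv:0912.0895.
\bibitem{W3} M. Weimann, \emph{Improvements of convex-dense factorization of
bivariate polynomials}, arXiv:2501.06028.
\bibitem{Wood} J. Wood, \emph{Osculation by algebraic hypersurfaces},
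J. Differential Geom. 18 (1983).
\end{thebibliography}

\end{document}
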